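# A short proof of total rigidity for quadratic vector fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ilyashenko and Moldavskis proved that the foliation of $\mathbb P^2$ defined by a generic quadratic vector field is topologically equivalent to at most 240 such foliations, up to affine equivalence. We give a short proof that uses only textbook results and no computer, and we lower 240 to 12. The Euler–Jacobi formula reduces the count to two polynomials of degree at most six in one variable.

## 1. Introduction

A *quadratic foliation* is the foliation of the complex projective plane defined by a vector field $v=(P,Q)$ on $\mathbb C^2$, where $P,Q$ are coprime polynomials of degree at most 2. A *topological equivalence* is a homeomorphism of $\mathbb P^2$ that maps leaves onto leaves and singular set onto singular set, preserving the orientations of $\mathbb P^2$ and of the leaves.

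Call a quadratic field or foliation *simple* if it has seven singular points in $\mathbb P^2$. Then all seven are nondegenerate, the line at infinity $L$ is invariant and contains three of them, and the other four, $p_1,\dots,p_4$, lie in $\mathbb C^2$ (see §2).

The *index* of a smooth invariant curve at a nondegenerate singular point is the transverse eigenvalue divided by the tangent eigenvalue. The *data* $(\lambda;b)$ of a simple foliation are the following two lists, each taken up to order:

- the indices $\lambda_1,\lambda_2,\lambda_3$ of $L$, which have sum 1;
- the Baum–Bott indices $b_k=(\operatorname{tr}Dv(p_k))^2/\det Dv(p_k)$, for $k=1,\dots,4$.

**Theorem.** (a) *Let $\mathcal F$ be a simple quadratic foliation such that*

- **(H)** *no $\lambda_j$ is real;*
- **(N)** *the holonomy group of $L$ contains two non-commuting germs tangent to the identity;*
- **(F)** *only finitely many affine classes of simple foliations have the same data as $\mathcal F$.*

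*Then $\mathcal F$ has $m\le4$ invariant lines, counting $L$, and it is topologically equivalent to at most $12m$ quadratic foliations, up to affine equivalence.*

(b) *For every triple $\lambda$ of non-real numbers with sum 1, the hypotheses of* (a) *hold with $m=1$ on a nonempty Zariski open set of the fields with indices $\lambda$ at infinity. They also hold with $m=1$ on an open set of full measure in the space of all quadratic fields. So the generic bound is 12.*

### Previous results

Finiteness was first proved by Moldavskis [M], with computer assistance. Ilyashenko and Moldavskis [IM, Theorems 1, 2, 6] obtained the bound 240. Their sharpest statement, read with their standing assumption of seven singular points, requires (H), non-solvable holonomy, and a finite fibre of the Baum–Bott map.

A non-solvable group of germs satisfies (N), since otherwise its commutator subgroup would be abelian. A finite Baum–Bott fibre implies (F). So (a) applies wherever their theorem does, with a bound of at most 48.

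The proof in [IM] quotes the Shcherbakov–Nakai rigidity theorem [S, N], density of leaves, a proposition of Ilyashenko and Naishul, and genericity of non-solvable holonomy [S, P]. It computes the rank of the Baum–Bott map following an idea of Guillot. The number 240 comes from a forty-page paper of Lins Neto [LN].

Ramírez [R1] later obtained the optimal generic bound 1. He uses 6-jets of the holonomy and computer elimination, and his hypotheses include membership in a further Zariski open set produced by that elimination. We do not reprove his result.

### What is new

We keep the plan of [IM]: the data are topological invariants, and few foliations share them. The main novelty is the identity (4) and the resulting count in §3. This replaces both Lins Neto's theorem and the rank computation by linear algebra in $\mathbb C^4$. The Euler–Jacobi formula was applied to related spectral problems in [R2, KR, GR].

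The statements in §4, and the genericity of (N), are essentially known. We give short direct proofs, so that none of the results listed above is assumed.

### Facts used

Besides the theorems of Bézout, Remmert–Stein and Chow, and Koenigs and Poincaré linearization, we use the following classical facts.

1. *Euler–Jacobi* [GH, Ch. 5]. If a quadratic field has four distinct isolated zeros $p_k$, then $\sum_k \ell(p_k)/\det Dv(p_k)=0$ for every polynomial $\ell$ of degree at most 1.
2. Every nondegenerate singular point lies on a smooth invariant curve germ [IY, §§5, 7].
3. A plane curve germ that is ambiently homeomorphic to a smooth germ is smooth [BK, §8].
4. Along Pochhammer's commutator loop $\gamma$ around $0$ and $1$ [WW, §12.43],
$$\int_\gamma w^{\alpha-1}(1-w)^{\beta-1}dw=(1-e^{2\pi i\alpha})(1-e^{2\pi i\beta})B(\alpha,\beta),$$
where $B$ is the beta function. This is nonzero if $\alpha,\beta,\alpha+\beta\notin\mathbb Z$.

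## 2. The quadratic part

Let $P_i,Q_i$ be the homogeneous parts of degree $i$. In the chart $z=1/x$, $w=y/x$, the foliation is given by
$$\frac{dz}{dw}=\frac{z\hat P}{w\hat P-\hat Q},\qquad \hat P=P_2(1,w)+zP_1(1,w)+z^2P_0,\tag{1}$$
with $\hat Q$ defined in the same way.

If $yP_2-xQ_2\equiv0$, the foliation has projective degree at most 1, and hence at most three singular points. Otherwise $L$ is invariant, and the singular points on it are the zeros of this cubic. So $v$ is simple exactly when the cubic has three distinct zeros and $v$ has four. In that case Bézout's theorem shows that $P_2,Q_2$ are coprime and that the four zeros are nondegenerate. By (1), so are the three points on $L$.

After a linear change of coordinates and a rescaling of $v$, we may assume that
$$D(w):=wP_2(1,w)-Q_2(1,w)=w(w-1).$$
By (1), $\lambda_1$ and $\lambda_2$ are the residues of $P_2(1,w)/D$ at $0$ and $1$. Hence
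$$P_2(1,w)=\lambda_1(w-1)+\lambda_2w.\tag{2}$$
The other chart gives $\lambda_3=1-\lambda_1-\lambda_2$. Thus $\lambda$ determines the quadratic part $q=(P_2,Q_2)$.

From now on $\lambda$ satisfies (H). Then $\operatorname{div}q\neq0$, because its value at $(1,w)$ is $(3\lambda_1-1)(w-1)+(3\lambda_2-1)w$.

Let $W_\lambda\cong\mathbb C^6$ be the space of fields with quadratic part $q$. Each has four zeros, counted with multiplicity. The simple fields form a Zariski open subset, which contains $q-c$ for every regular value $c$ of $q$.

## 3. The count

**Proposition 1.** *The simple foliations with given data $(\lambda;b)$ form either at most 12 or infinitely many affine classes. There is a finite set $E\subset\mathbb C$, depending only on $\lambda$, such that the first alternative holds whenever*
$$b_k\notin E\ \text{ for all }k,\qquad b_i+b_j\ne0\ \text{ for all }i\neq j.\tag{$*$}$$

In this section we choose new linear coordinates in which $\operatorname{div}q=x$.

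### Fields as frames

For a simple $v\in W_\lambda$ with zeros $p_k=(x_k,y_k)$, put
$$d_k=\det Dv(p_k),\qquad \langle f\rangle=\sum_k f(p_k)/d_k.$$
By Euler–Jacobi, this functional kills polynomials of degree at most 1. Therefore
$$\langle P_2\rangle=\langle P\rangle=0,\qquad \langle Q_2\rangle=\langle Q\rangle=0,\qquad \langle\det Dq\rangle=\langle\det Dv\rangle=4.$$
It follows that $P_2,Q_2,\det Dq$ form a basis of the quadratic forms, and that
$$M=\begin{pmatrix}\langle x^2\rangle&\langle xy\rangle\\ \langle xy\rangle&\langle y^2\rangle\end{pmatrix}$$
depends only on $q$.

Choose square roots and define $e,r,s\in\mathbb C^4$ by
$$e_k=1/\sqrt{d_k},\qquad r_k=e_kx_k,\qquad s_k=e_ky_k.$$
For the standard complex bilinear dot product,
$$e\cdot e=e\cdot r=e\cdot s=0,\qquad \begin{pmatrix}r\cdot r&r\cdot s\\ r\cdot s&s\cdot s\end{pmatrix}=M.\tag{3}$$
The $p_k$ are not collinear, so $e,r,s$ form a basis of $e^\perp$. The kernel of the dot product on $e^\perp$ is $\mathbb Ce$, so $M$ is invertible.

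Let $x^*,y^*$ be the basis of linear forms dual to $x,y$ under the pairing $(\ell,\ell')\mapsto\langle\ell\ell'\rangle$. Set
$$C=x^*P_2+y^*Q_2.$$
This cubic form depends only on $q$. It is nonzero because $P_2,Q_2$ are coprime.

Call any solution $(e,r,s)$ of (3) with all $e_k\ne0$ a *frame*.

**Lemma 2.** *Every frame comes from a unique simple field $v\in W_\lambda$, and*
$$\operatorname{div}v=x-\sum_k\frac{C(r_k,s_k)}{e_k}.\tag{4}$$

*Proof.* Given a frame, put $p_k=(r_k,s_k)/e_k$. Since $M$ is invertible, $e,r,s$ form a basis of $e^\perp$. In other words, evaluation at the $p_k$ identifies the polynomials of degree at most 1 with the hyperplane
$$\Pi=\Big\{t\in\mathbb C^4:\sum e_k^2t_k=0\Big\}.$$
Any three coordinates of $t\in\Pi$ can be prescribed, so the $p_k$ are distinct.

By (3), $\sum e_k^2P_2(p_k)=\langle P_2\rangle=0$. So exactly one polynomial $P$ with quadratic part $P_2$ vanishes at all the $p_k$. The same holds for $Q$, and $v=(P,Q)$ is simple. By Euler–Jacobi, the vector $(1/d_k)$ annihilates $\Pi$, so it is proportional to $(e_k^2)$. The two vectors give the same matrix $M$, so they are equal. Thus the frame comes from $v$.

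Finally, $\langle x^*P_1\rangle=\partial_xP_1$ and $\langle y^*Q_1\rangle=\partial_yQ_1$ by duality. Hence
$$0=\langle x^*P+y^*Q\rangle=\langle C\rangle+\partial_xP_1+\partial_yQ_1.$$
Since $\langle C\rangle=\sum C(r_k,s_k)/e_k$, this is (4). ∎

Two moves on frames preserve the affine class of the foliation:

- $e\mapsto ce$, with $c\neq0$, replaces $v(p)$ by $c^{-2}v(cp)$;
- $s\mapsto s+ce$ replaces $v(x,y)$ by $v(x,y-c)$.

Both preserve the condition $\operatorname{div}v=x$. The second never changes $\operatorname{div}v$, so it preserves the sum in (4).

### Proof of Proposition 1

Fix $r\in\mathbb C^4$ with $r_k^2=b_k$. Let $v\in W_\lambda$ have data $(\lambda;b)$; if there is no such field, there is nothing to prove. After a translation, $\operatorname{div}v=x$. Then $b_k=x_k^2/d_k$, so a suitable choice of square roots gives a frame with this fixed $r$. By (4),
$$N:=\sum_kC(r_k,s_k)\prod_{j\ne k}e_j=0.\tag{5}$$
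Conversely, by Lemma 2, every frame $(e,r,s)$ satisfying (5) gives a field with data $(\lambda;b)$.

**Step 1. Up to the two moves, the frames with this $r$ lie in two one-parameter families.**

Suppose $r\cdot r\ne0$. Choose the coordinate $y$ so that $M=\operatorname{diag}(r\cdot r,1)$. The space $r^\perp$ is nondegenerate of dimension 3. It contains an isotropic vector $u_2\ne0$ with first coordinate zero, since every complex plane contains a nonzero isotropic vector. Complete $u_2$ to a basis $u_0,u_1,u_2$ of $r^\perp$ whose only nonzero products are $u_1\cdot u_1=1$ and $u_0\cdot u_2=-2$. As $e_1\neq0$, the vector $e$ is not a multiple of $u_2$. Solving (3) up to the moves gives
$$e=u_0+2\theta u_1+\theta^2u_2,\qquad s=\pm(u_1+\theta u_2),\qquad\theta\in\mathbb C.\tag{6}$$

Suppose $r\cdot r=0$. Choose $y$ so that $M=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$. Complete $r$ to a basis $r,u,u_+,u_-$ of $\mathbb C^4$ whose only nonzero products are $r\cdot u=u_+\cdot u_-=1$. The vector $e$ is not a multiple of $r$. Solving (3) up to the moves gives
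$$e=u_\pm+\theta r,\qquad s=u-\theta u_\mp,\qquad\theta\in\mathbb C.\tag{7}$$

In both cases (3) holds and $e\neq0$ for every $\theta$. Discard any family on which some $e_k$ vanishes identically. On a remaining family, all but finitely many $\theta$ give frames.

**Step 2. On each family, $N$ is a polynomial in $\theta$ of degree at most 6.**

For (7) this is clear. For (6), the second move lets us replace $s$ by
$$s\mp e/\theta=\mp(u_1+u_0/\theta)$$
without changing $N$. This vector is bounded as $\theta\to\infty$, so $N=O(\theta^6)$.

Thus, if $N\not\equiv0$ on each family, there are at most $6+6=12$ classes.

If $N\equiv0$ on a family, then all its frames give fields with data $(\lambda;b)$. The point $[e_1^2:\dots:e_4^2]$ takes infinitely many values along the family. It is the unique affine relation among the four zeros, so up to order it is an affine invariant. Hence there are infinitely many classes.

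**Step 3. Condition $(*)$ implies $N\not\equiv0$.**

Let $J$ be the quadratic form with matrix $M^{-1}$, and put
$$E=\{x^2:\ C(x,y)=0,\ J(x,y)=1\}.$$
This set is finite, because $\{C=0\}$ consists of at most three lines through the origin.

On each family some coordinate of $e(\theta)$ is nonconstant, say $e_k$. Evaluate at one of its roots.

No other coordinate of $e$ vanishes there. Otherwise the remaining two would satisfy $e_i^2+e_j^2=0=e_ir_i+e_jr_j$ with $(e_i,e_j)\ne0$. This forces $b_i+b_j=0$.

The $k$-th standard basis vector $\delta$ lies in $e^\perp=\operatorname{span}(e,r,s)$, and $\delta\cdot r=r_k$, $\delta\cdot s=s_k$. So (3) gives $1=\delta\cdot\delta=J(r_k,s_k)$. Since $r_k^2\notin E$, we have $C(r_k,s_k)\ne0$. Therefore, at this root,
$$N=C(r_k,s_k)\prod_{j\ne k}e_j\ne0.\qquad∎$$

## 4. The indices are topological invariants

The next lemma is the case of the Shcherbakov–Nakai theorem that we need. The idea of obtaining flows as limits of group elements goes back to [I, S, N]; see also [LR].

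**Lemma 3.** *Let $G$ be a group of holomorphic germs at $(\mathbb C,0)$. Suppose it contains a germ $f$ with $|f'(0)|<1$ and two non-commuting germs tangent to the identity. Let $h$ be an orientation-preserving germ of homeomorphism of $(\mathbb C,0)$ such that $\tilde g=hgh^{-1}$ is holomorphic for all $g\in G$. Then $h$ is holomorphic.*

*Proof.* The germ $\tilde f$ is also attracting. In Koenigs coordinates, $f(z)=\mu z$ and $\tilde f(z)=\tilde\mu z$. The relation $h(\mu z)=\tilde\mu h(z)$ extends $h$ to a homeomorphism of $\mathbb C$.

Let $g=z+az^{k+1}+\cdots\in G$, with $a\neq0$ and $k\ge1$. The fixed point index $k+1$ is a topological invariant, so $\tilde g=z+\tilde az^{k+1}+\cdots$ with $\tilde a\ne0$. Put $\varepsilon_n=|a\mu^{nk}|+|\tilde a\tilde\mu^{nk}|$. Pass to a subsequence along which
$$(a\mu^{nk},\tilde a\tilde\mu^{nk})/\varepsilon_n\to(c,\tilde c)\ne(0,0).$$
Uniformly on compact sets,
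$$f^{-n}gf^n=z+\varepsilon_n\big(cz^{k+1}+o(1)\big),\qquad \tilde f^{-n}\tilde g\tilde f^n=z+\varepsilon_n\big(\tilde cz^{k+1}+o(1)\big).$$
These two maps are conjugate by $h$. Iterate them $\lfloor t/\varepsilon_n\rfloor$ times. By the convergence of Euler's method, $h$ conjugates the real-time local flows of
$$X=cz^{k+1}\partial_z\quad\text{and}\quad\tilde X=\tilde cz^{k+1}\partial_z.$$
In particular, both $c$ and $\tilde c$ are nonzero.

A nontrivial commutator of germs tangent to the identity has higher order of tangency than either germ. So we may choose $g$ such that there is a second pair $Y,\tilde Y$ of this kind, with exponent $l+1>k+1$.

Put $A=cz^k$ and $\tilde A=\tilde c\,h(z)^k$. Let $\Omega\subset\mathbb C^*$ be the dense open set where $A\notin\mathbb R$ and $X,Y$ are independent over $\mathbb R$. Near $z\in\Omega$, the map $(t_1,t_2)\mapsto\exp(t_1X)\exp(t_2Y)z$ is a smooth chart. In this chart $h$ equals $\exp(t_1\tilde X)\exp(t_2\tilde Y)h(z)$. So $h$ is smooth on $\Omega$, and $dh$ carries $X$, $Y$ and their brackets to the corresponding fields with tildes.

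Since $[X,Y]=(l-k)AY$ and $[X,[X,Y]]=l(l-k)A^2Y$, we obtain
$$dh(A^jY)=\tilde A^j\,\tilde Y,\qquad j=0,1,2.$$
The map $dh$ is $\mathbb R$-linear, so $\tilde A$ satisfies the real quadratic equation of $A$. Hence $\tilde A=A$ or $\tilde A=\bar A$ on each component of $\Omega$. The second option reverses orientation. By continuity, $(h(z)/z)^k=c/\tilde c$ on all of $\mathbb C^*$, so $h$ is linear. ∎

Now let $\mathcal F$ be simple and satisfy (H) and (N). Let $H$ be a topological equivalence from $\mathcal F$ to a quadratic foliation $\mathcal G$. Then $\mathcal G$ has seven singular points, so it is simple.

The map $H$ sends plaques into plaques. By Remmert–Stein it therefore sends invariant analytic curves, local or global, to invariant analytic curves. It sends smooth invariant germs to smooth germs, by Fact 3. It sends invariant lines to lines, because the degree of a curve is determined by its homology class. The same holds for $H^{-1}$.

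Take holomorphic submersive first integrals $F$ and $\tilde F$ near a regular point and near its image. Then $\tilde F\circ H=h\circ F$ for an orientation-preserving local homeomorphism $h$. We call $H$ *transversely holomorphic* at the point if the germ $h$ is holomorphic.

**Lemma 4.** *$H$ is transversely holomorphic at every regular point.*

*Proof.* The set $U$ of such points is open and is a union of leaves. The map $H$ conjugates the holonomy groups of $L$ and $H(L)$, and the multipliers $e^{2\pi i\lambda_j}$ have modulus different from 1. By Lemma 3, $U$ contains the regular part of $L$.

Near a singular point on $L$, Poincaré's theorem gives coordinates in which the foliation is $\dot w=w$, $\dot z=\lambda_jz$, and $L=\{z=0\}$. In one direction of imaginary time, $|w|$ is constant and $z\to0$. So the leaf of any point with $w\ne0$ accumulates on the regular part of $L$, and therefore lies in $U$. The regular points with $w=0$ lie in $U$ by Riemann's removable singularity theorem.

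A leaf outside $U$ thus avoids a neighbourhood of $L$, so it is bounded in $\mathbb C^2$. The corresponding solution of $\dot p=v(p)$ then extends to all complex times. By Liouville's theorem it is constant, a contradiction. ∎

For earlier forms of the next lemma, see [IM, Proposition 1] and [MM].

**Lemma 5.** *Let $S$ be a smooth invariant curve germ at a singular point $p$ of $\mathcal F$. Then $S$ and $H(S)$ have the same index. Consequently, $H$ preserves Baum–Bott indices.*

*Proof.* Take local coordinates centred at $p$ with $S=\{y=0\}$, and a local generator $R\,\partial_x+yK\,\partial_y$ of $\mathcal F$. The index $\kappa$ of $S$ is the residue at $p$ of the form $\alpha=(K/R)\,dx|_S$. Define $\tilde y,\tilde\alpha,\tilde\kappa$ in the same way for $H(S)$. On a small ball $V$ around $p$, consider
$$\varphi=(\tilde y\circ H)/y,$$
which is continuous and nonzero on $V\setminus S$.

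Near a regular point of $H(S)$, choose a submersive first integral $\tilde F$ vanishing on $H(S)$. By Lemma 4, $F=\tilde F\circ H$ is a holomorphic submersive first integral vanishing on $S$. Write $y=uF$ and $\tilde y=\tilde u\tilde F$, where $u,\tilde u$ are holomorphic and nowhere zero. Then $\varphi=(\tilde u\circ H)/u$.

So $\varphi$ extends to a continuous nowhere zero function on $V\setminus\{p\}$. This set is simply connected, so $\varphi$ has a continuous logarithm there.

Applying the generator to $y=uF$ shows that $du/u=\alpha$ on $S$. Likewise $d\tilde u/\tilde u=\tilde\alpha$ on $H(S)$. Let $\sigma\subset S$ be a small positive circle around $p$. Since $H$ preserves the orientation of leaves, the increment of $\log\varphi$ along $\sigma$ is
$$0=\int_{H\sigma}\tilde\alpha-\int_\sigma\alpha=2\pi i(\tilde\kappa-\kappa).$$
Finally, such a germ $S$ exists at every singular point by Fact 2, and the Baum–Bott index equals $\kappa+2+1/\kappa$. ∎

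## 5. Proof of the Theorem

### Part (a)

An invariant line other than $L$ meets $L$ at a singular point. By (H), each of these three points has only two eigendirections. Hence $m\le4$.

Let $H$ and $\mathcal G$ be as in §4. Move the invariant line $H(L)$ to infinity by a projective map. The result is a foliation of projective degree two with invariant line at infinity, hence a quadratic foliation. It is simple, and by Lemma 5 it has the same data as $\mathcal F$.

By (F) and Proposition 1, $\mathcal G$ therefore belongs to one of at most 12 projective classes. Since $\mathcal G$ has exactly $m$ invariant lines, each projective class that occurs contains at most $m$ affine classes, according to which line is at infinity. ∎

### Part (b)

By §2 we may work in $W_\lambda$. We show that each required condition holds on a nonempty Zariski open subset.

**The condition $m=1$.** In the coordinates of §2, an invariant affine line has the form $\{\ell=c\}$ with $\ell\in\{x,y,y-x\}$. Then $\ell-c$ divides the polynomial $v(\ell)$. But $v(\ell)$ has a fixed nonzero quadratic part and arbitrary lower terms, so generically it defines a nondegenerate conic.

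**Condition (F).** By Proposition 1 it suffices to check $(*)$. Consider the triples $(v,p,p')$, where $p\ne p'$ are zeros of $v\in W_\lambda$. They form an affine bundle of rank 2 over the pairs $(p,p')$, hence an irreducible variety of dimension 6.

The Baum–Bott index $b(p)$ is a rational function on this variety. It is nonconstant, because the linear part of $v$ at a zero can be prescribed freely. Also $b(p)+b(p')\not\equiv0$. Otherwise all the sums $b_i+b_j$, and hence all the $b_k$, would vanish for every simple field. So the triples that violate $(*)$ form a set of dimension at most 5, and so does its projection to $W_\lambda$.

**Condition (N).** As in [S, P], we examine the holonomy of a commutator loop. The $\lambda_j$ are not all equal, so we number them with $\lambda_1\ne\lambda_2$. Let
$$g=z+a_1z^2+a_2z^3+\cdots$$
be the holonomy of (1) along Pochhammer's loop $\gamma$. By the variational equations, $a_1$ and $a_2$ are polynomial functions on $W_\lambda$.

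Put $c=a_2-a_1^2$. Then $g$ is the time-one map of a formal field $\xi=(a_1z^2+cz^3+\cdots)\partial_z$. For a holonomy germ $f=\mu z+\cdots$ with $\mu\neq1$,
$$f^*\xi=(\mu a_1z^2+\mu^2cz^3+\cdots)\partial_z,\qquad [\xi,f^*\xi]=\big(\mu(\mu-1)a_1c\,z^4+\cdots\big)\partial_z.$$
So $g$ and $f^{-1}gf$ do not commute if $a_1c\ne0$. It remains to show that neither $a_1$ nor $c$ vanishes identically.

By (2), the linear part of (1) has the solution $\psi=w^{\lambda_1}(1-w)^{\lambda_2}$. Substitute $z=\psi\zeta$, and use Fact 4 in two examples.

- For $v=q+(x,y)$, equation (1) becomes $\zeta'=\zeta^2\psi/D$. So $a_1$ is a nonzero multiple of $B(\lambda_1,\lambda_2)\ne0$.
- For $v=q+(0,1)$, it becomes $\zeta'=\zeta^3\psi^2P_2(1,w)/D^2+O(\zeta^5)$. So $a_1=0$, and $c=a_2$ is a nonzero multiple of
$$\lambda_2B(2\lambda_1,2\lambda_2-1)-\lambda_1B(2\lambda_1-1,2\lambda_2)=\frac{\lambda_2-\lambda_1}{2\lambda_3}\,B(2\lambda_1-1,2\lambda_2-1)\ne0.$$

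This proves the assertion for fixed $\lambda$.

By Fubini's theorem, almost every quadratic field is simple and satisfies (H), $m=1$, $(*)$ and $a_1c\ne0$. Simplicity, $m=1$ and $(*)$ are constructible conditions on $v$, so they hold on a nonempty Zariski open set. Conditions (H) and $a_1c\neq0$ are open. This gives the required open set of full measure. ∎
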